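\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\begin{abstract}
We show that the functor $A\mapsto\Sph[A]$ is fully faithful on the category of all abelian groups, removing the finite generation hypothesis from a theorem of Carmeli, Nikolaus and Yuan. More generally, the strict units of any flat $\E_\infty$-ring are discrete, and are the rank $1$ units of its $\widehat\delta$-ring. The analogue for monoids is false. We compute the higher homotopy groups of the space of maps between spherical polynomial rings at all monomial maps, and we find an exotic automorphism of $\Sph[t]$.
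\end{abstract}

\title{Maps out of Spherical Group Rings and Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Spaces of maps between commutative ring spectra are rarely computable. A notable exception concerns the spherical group rings $\Sph[A]=\Sigma^\infty_+A$. Carmeli, Nikolaus and Yuan \cite{CNY} proved that, for finitely generated abelian groups $A$ and $A'$, the space of $\E_\infty$-maps $\Sph[A]\to\Sph[A']$ is the set $\Hom(A,A')$. Our first result is that no finiteness is needed.

\begin{thm}\label{thm:A}
The functor $A\mapsto \Sph[A]$, from the category of all abelian groups to the $\infty$-category $\CAlg$ of commutative ring spectra, is fully faithful.
\end{thm}

The content of the theorem is a computation of the \emph{strict units}
\[
\Gm(R)=\Map_{\CAlg}(\Sph[\Z],R)\simeq\Map_{\mathrm{Sp}}(\Z,\gl R)
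\]
of $R=\Sph[A']$. The spectrum $\Z$ is not compact, so this does not reduce formally to the finitely generated case. We use a different method, in which it is irrelevant that the target is a group ring.

\subsection{Background and motivation}

A spectrum $X$ is \emph{flat} if $\pi_0X$ is torsion free and $\pi_*\Sph\otimes\pi_0X\to\pi_*X$ is an isomorphism. Equivalently, $X$ is the Moore spectrum of a torsion free group. If $R\in\CAlg$ is flat, the Tate-valued Frobenius of \cite{NS} induces a Frobenius lift $\varphi_p$ on each completion $(\pi_0R)^\wedge_p$. In the language of \cite{CNY}, $\pi_0R$ is a $\widehat\delta$-ring, and an element $x$ has \emph{rank $1$} if $\varphi_p(x)=x^p$ for all $p$.

It is asked in \cite{CNY}, and again in \cite{Sza}, when maps of $\widehat\delta$-rings lift to the sphere. When the source is a group ring, we answer this for every flat target.

\begin{thm}\label{thm:B}
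Let $R$ be a flat commutative ring spectrum. Then $\Gm(R)$ is discrete and maps isomorphically onto the group of rank $1$ units of $\pi_0R$. Hence, for every abelian group $A$,
\[
\Map_{\CAlg}(\Sph[A],R)\xrightarrow{\ \sim\ }\Hom_{\widehat\delta}(\Z[A],\pi_0R).
\]
\end{thm}

This was proved by Carmeli \cite{Car} for the sphere and for spherical Witt vectors, and in \cite{CNY} for group rings of finitely generated groups over these ($p$-completed in the second case). The proof in \cite{CNY} passes through the chromatic Fourier transform and chromatic convergence, and a chromatic approach to general flat rings is proposed in \cite{Lot}. We use only power operations and the Segal conjecture, and do not assume the earlier cases.

One would next like to replace groups by monoids. The space $\Map_{\CAlg}(\Sph[\N^i],\Sph[\N^j])$ is the subject of another question in \cite{CNY}. It is the $i$-th power of $\A^1(\Sph[\N^j])$, where
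\[
\A^1(R)=\Map_{\CAlg}(\Sph[\N],R)
\]
is the space of \emph{strict elements} of $R$. Here rigidity fails. Let $\SP^w$ be the $w$-th symmetric power of the sphere spectrum. For a prime $p$ put $L_p(0)=\Sph_{(p)}$ and $L_p(k)=\Sigma^{-k}(\SP^{p^k}/\SP^{p^k-1})_{(p)}$.

\begin{thm}\label{thm:C}
Let $M=\N^j$ and $m\ge2$. The image of $\A^1(\Sph[M])\to\Z[M]$ consists of $0$ and the monomials $[\mu]$, $\mu\in M$. At the evident strict lifts of these elements,
\begin{align*}
\pi_m(\A^1(\Sph[M]),0)&\cong\bigoplus_p\bigoplus_{k\ge0}\pi_{m+k+1}L_p(k)\otimes\Z[M\setminus pM],\\
\pi_m(\A^1(\Sph[M]),[\mu])&\cong\bigoplus_p\bigoplus_{k\ge0}\pi_{m+2k+2}(\SP^{p^k})_{(p)}\otimes\Z[M_{p,k,\mu}],
\end{align*}
where $M_{p,k,\mu}$ is the complement in $M$ of $pM\cup((p-1)p^{k+1}\mu+M)$.

Moreover, $\Sph[\N]$ has an $\E_\infty$-automorphism which induces the identity on homotopy groups but is not homotopic to the identity as an $\E_\infty$-map.
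\end{thm}

For example, the group $\pi_m$ of the automorphism space of $\Sph[\N]$ has $(p-1)^2$ copies of $(\pi_{m+2}\Sph)_{(p)}$ as a summand, for every $p$ and every $m\ge2$.

\begin{rem}
Theorem \ref{thm:A} does not extend to connective $\Z$-modules either. For $X=K(\Q,2)$, the split surjection $\gl\Sph[X]\to\gl\Sph$ has a rational fiber with $\pi_4=\Q$, so $\pi_4\Gm(\Sph[X])\neq0$.

We leave two things open. We do not treat Moore spectra with torsion in $\pi_0$. We also do not determine $\pi_0$ and $\pi_1$ of $\A^1(\Sph[M])$, or the homotopy groups of its exotic components.
\end{rem}

\subsection{Outline and further results}

\textbf{\S\ref{sec:alg}: Algebra.} We find the rank $1$ elements of $\Z[A]$, and give a contractibility criterion for complexes with a differential of the form $d'+d''\varphi$.

\textbf{\S\ref{sec:pow}: The transfer on units.} For $R$ flat and $p$-complete, we show that in positive degrees the $C_p$-transfer on $\gl R$ is the additive transfer plus a term that factors through Frobenius.

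\textbf{\S\ref{sec:units}: Strict units.} We replace $\Z$ by a spectrum built from copies of $BC_p^i$. The resulting complexes satisfy the criterion, and Theorems \ref{thm:A} and \ref{thm:B} follow. We also remove finite generation from the $p$-complete theorem of \cite{CNY}, and allow any flat $p$-complete target there (Corollary \ref{cor:witt}).

\textbf{\S\ref{sec:mon}: Strict elements.} We prove Theorem \ref{thm:C}, using the symmetric power filtration and the Whitehead conjecture.

Two ideas come from earlier work. That Frobenius acts on strict units as multiplication by $p$ is due to Carmeli \cite[Proposition 4.5]{Car} and is central in \cite{CNY}; Proposition \ref{prop:null}(2) and Lemma \ref{lem:frob} are filtered versions of it. Fung \cite{Fung} studied $\Gm(\Sph)$ by resolving $\Z$ with symmetric powers, and suggested comparing the additive and multiplicative spectral sequences. Proposition \ref{prop:formula} is a comparison of this kind.

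\section{Rank $1$ elements and Frobenius-twisted complexes}\label{sec:alg}

This section contains the two algebraic inputs. The first is proved in \cite[\S2.3]{CNY} for units and finitely generated groups, using all primes.

\begin{lem}\label{lem:rank1}
Let $A$ be an abelian group and let $\psi$ be the ring endomorphism of $\Z[A]$ with $\psi[a]=[2a]$. If $\psi(x)=x^2$, then $x=0$ or $x=[a]$ for some $a\in A$.
\end{lem}

\begin{proof}
Write $x=\sum x_a[a]$. By induction $x^{2^k}=\psi^k(x)$. Thus every character $\chi\colon A\to U(1)$ satisfies $|\chi(x)|^{2^k}\le\sum|x_a|$ for all $k$, and so $|\chi(x)|\le1$. Parseval's identity gives $\sum x_a^2\le1$. Hence $x$ is $0$ or $\pm[a]$, and $-[a]$ does not satisfy the equation.
\end{proof}

\begin{lem}\label{lem:contract}
Let $D^\bullet$ be a graded abelian group which is a finite $p$-group in each degree. Let $d',d''$ be operators of degree $1$ on it with
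\begin{equation}\label{eq:rel}
d'd'=d''d''=d'd''+d''d'=0.
\end{equation}
Let $H$ be an abelian group with an endomorphism $\varphi$, and give $K=D\otimes H$ the differential $d=d'\otimes1+d''\otimes\varphi$. Suppose that $(D,d')$ is contractible and that $1\otimes\varphi-p$ is null-homotopic on $K$. Then $K$ is contractible.
\end{lem}

\begin{proof}
Choose $h$ on $D$ with $d'h+hd'=1$, and put $g=d''h+hd''$. By \eqref{eq:rel}, $g$ commutes with $d'$ and $d''$, so it defines a chain map of $K$. On $K$ we have $dh+hd=1+g\varphi$. Choose $h'$ on $K$ with $dh'+h'd=\varphi-p$. Then
\[
d(h-gh')+(h-gh')d=1+pg.
\]
The right side is an automorphism, since $p$ is nilpotent in each degree.
\end{proof}

\section{Power operations and the Segal conjecture}\label{sec:pow}

Fix a prime $p$, and write $\Sph_p$ for the $p$-complete sphere. Put $B=\Sigma^\infty_+BC_p$, and let $\tr,\epsilon\colon B\to\Sph$ be the transfer and the collapse map. They induce maps $\tr,\triv\colon X\to X^{BC_p}$ for every spectrum $X$. The goal of this section is to understand the effect on units of
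\[
\beta=\tr-p\epsilon\colon B\to\Sph .
\]
The composite $B\xrightarrow{\beta}\Sph\to\Z$ is null, as one checks on a point of $BC_p$. Throughout, $V$ denotes a finite elementary abelian $p$-group.

\subsection{Flat spectra}

The $p$-completion of a flat spectrum is flat. We use two forms of the Segal conjecture.

\begin{thm}\label{thm:segal}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2, Example 4.4]{BS}.)} If $X$ is flat and $p$-complete, the composite $X\xrightarrow{\triv}X^{BC_p}\to X^{tC_p}$ is an equivalence.
\item \textup{(\cite{AGM,Carl}, with the tom Dieck splitting.)} For $n\ge1$ there is a $\GL(V)$-equivariant isomorphism of finite groups
\[
\pi_n(\Sph_p^{BV})\cong\bigoplus_{U\le V}\pi_n(\Sigma^\infty_+B(V/U))_{(p)}.
\]
\end{enumerate}
\end{thm}

By (1), $\triv$ and the norm give an equivalence $X\oplus(X\otimes B)\simeq X^{BC_p}$. Let $\Phi\colon X^{BC_p}\to X$ be the first projection, and let $\rho$ be the second projection followed by $\epsilon$. The norm restricts to $\tr$ on the bottom cell of $B$, so
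\begin{equation}\label{eq:split}
\Phi\,\triv=1,\qquad\Phi\,\tr=0,\qquad\rho\,\triv=0,\qquad\rho\,\tr=1,
\end{equation}
and $\pi_0X^{BC_p}=\triv(\pi_0X)\oplus\tr(\pi_0X)$.

\begin{lem}\label{lem:kunneth}
For $X$ flat and $p$-complete and $n\geq1$, the map $\pi_n(\Sph_p^{BV})\otimes\pi_0X\to\pi_n(X^{BV})$ is an isomorphism.
\end{lem}

\begin{proof}
By flatness the statement holds for the finite skeleta $Z_i$ of $BV$. The groups $\pi_n(\Sph_p^{Z_i})$ are finite, and their limit $\pi_n(\Sph_p^{BV})$ is finite by Theorem \ref{thm:segal}(2). A tower of finite groups with finite limit is pro-constant, and it stays so after tensoring with $\pi_0X$. Now apply the Milnor sequence.
\end{proof}

\subsection{The transfer on units}

Every $\E_\infty$-monoid $N$ has a natural monoid map $P\colon N\to N^{BC_p}$, the $C_p$-equivariant $p$-th power. If $N=\Omega^\infty Y$, it is induced by $\tr\colon B\to\Sph$. If $N$ is the multiplicative monoid of $S\in\CAlg$, it gives the total power operation $P\colon\pi_0S\to\pi_0S^{BC_p}$. This operation is multiplicative, restricts to $a\mapsto a^p$ on a point, and satisfies
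\begin{equation}\label{eq:add}
P(a+b)=P(a)+P(b)+\sum_{0<i<p}\tfrac1p\tbinom pi\,\tr(a^ib^{p-i});
\end{equation}
see \cite[Chapter VIII]{BMMS}.

For the rest of this section, $R$ is a flat $p$-complete commutative ring spectrum. Then $\Phi\colon R^{BC_p}\to R^{tC_p}\simeq R$ is a ring map. The Tate-valued Frobenius is a ring map $\varphi\colon R\to R^{tC_p}\simeq R$, whose underlying map of spaces is $\Phi P$ \cite[\S III.1, \S IV.1]{NS}. On $\Sph_p$ it is the identity. By \eqref{eq:split}, for $r\in\pi_0R$ there is a unique $\theta(r)\in\pi_0R$ with
\begin{equation}\label{eq:theta}
P(r)=\triv(\varphi(r))+\tr(\theta(r)).
\end{equation}
Restricting to a point gives $r^p=\varphi(r)+p\theta(r)$.

\begin{lem}\label{lem:kernel}
A unit $x\in\pi_0R$ lies in the kernel of $\beta^*\colon[\Sph,\gl R]\to[B,\gl R]$ if and only if $\varphi(x)=x^p$. In particular, strict units satisfy this equation.
\end{lem}

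\begin{proof}
The kernel is defined by $P(x)=\triv(x^p)$. By \eqref{eq:theta} this means that $\varphi(x)=x^p$ and $\theta(x)=0$. These two conditions are equivalent, because $\pi_0R$ is torsion free. The last claim holds because $B\to\Sph\to\Z$ is null.
\end{proof}

Let $n\ge1$. We view $\pi_n(R^{BV})$ as the ideal of classes in $\pi_0(R^{S^n\times BV})$ that vanish on $*\times BV$. This ideal has square zero, so by \eqref{eq:add} $P$ is additive on it. Using $a\mapsto1+a$ and Lemma \ref{lem:kunneth}, we identify
\[
[\Sigma^n\Sigma^\infty_+BV,\gl R]\cong\pi_n(R^{BV})\cong\pi_n(\Sph_p^{BV})\otimes\pi_0R .
\]

\begin{prop}\label{prop:formula}
Under this identification, the map induced on $\gl R$-cohomology by $1\otimes\beta\colon\Sigma^\infty_+BV\otimes B\to\Sigma^\infty_+BV$ is
\[
\beta^*\otimes1+P\otimes\varphi .
\]
Here $\beta^*,P\colon\pi_n(\Sph_p^{BV})\to\pi_n(\Sph_p^{BV\times BC_p})$ do not depend on $R$, and $\beta^*=\tr-p\,\triv$.
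\end{prop}

\begin{proof}
By \eqref{eq:add} and the vanishing of products, the image of $1+a$ is
\[
P(1+a)\cdot\triv(1+a)^{-p}=1+P(a)+\tr(a)-p\,\triv(a).
\]
Take $a=\alpha r$ with $\alpha\in\pi_n(\Sph_p^{BV})$ and $r\in\pi_0R$. By \eqref{eq:theta} and the projection formula,
\[
P(\alpha r)=P(\alpha)P(r)=P(\alpha)\varphi(r)+\tr(\alpha^p\theta(r)).
\]
The last term vanishes, since $\alpha^2=0$.
\end{proof}

\begin{prop}\label{prop:null}
Let $X_\bullet$ be a chain complex in the homotopy category of spectra, whose terms are retracts of spectra $\Sigma^\infty_+BV$ or of their $p$-localizations. Suppose that $\beta\otimes1\colon B\otimes X_\bullet\to X_\bullet$ is chain null-homotopic. Then for $n\ge1$:
\begin{enumerate}
\item the complex $[\Sigma^nX_\bullet,\Sph_p]$ is contractible;
\item the endomorphism $\varphi_*-p$ of $[\Sigma^nX_\bullet,\gl R]$ is null-homotopic.
\end{enumerate}
\end{prop}

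\begin{proof}
For every spectrum $Y$, the chain map $\beta^*\colon[\Sigma^nX_\bullet,Y]\to[\Sigma^nX_\bullet,Y^{BC_p}]$ is null-homotopic. For $Y=\Sph_p$, compose it with $\rho$. Since $\rho\beta^*=1$ by \eqref{eq:split}, this proves (1).

For $Y=\gl R$, the connective cover of $Y^{BC_p}$ is $\gl(R^{BC_p})$, so we may compose with $\gl\Phi$. The result is induced by $\gl\Phi\circ\tr-p$. The endomorphisms $\gl\Phi\circ\tr$ and $\gl\varphi$ of $\gl R$ have the same underlying map of spaces. They therefore agree on maps out of retracts of suspension spectra. Localizing the source at $p$ changes nothing, because $\tau_{\ge1}\gl R$ is $p$-local. This proves (2).
\end{proof}

\section{Strict units and maps out of spherical group rings}\label{sec:units}

We prove Theorem \ref{thm:B} for $p$-complete rings in \S\ref{sub:pc} and in general in \S\ref{sub:int}.

\subsection{The $p$-complete case}\label{sub:pc}

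The map $\beta$ defines an augmented semisimplicial spectrum $B^{\otimes(\bullet+1)}\to\Sph$, whose face maps apply $\beta$ to one factor. Let $T$ be the cofiber of the map from its realization to $\Sph$. The skeletal filtration gives $T=\operatorname{colim}T_i$, with $T_0=\Sph$ and cofiber sequences
\[
\Sigma^{i-1}B^{\otimes i}\xrightarrow{a_i}T_{i-1}\to T_i\xrightarrow{q_i}\Sigma^iB^{\otimes i}.
\]
Here $a_1=\beta$, and $q_ia_{i+1}$ is the $i$-fold suspension of the alternating sum of the face maps $B^{\otimes(i+1)}\to B^{\otimes i}$. These alternating sums make $X_i=B^{\otimes i}$, $i\ge0$, into a chain complex. The identity maps $B\otimes X_i\to X_{i+1}$ form a null-homotopy of $\beta\otimes1$, so Proposition \ref{prop:null} applies.

Let $R$ be flat and $p$-complete. Put $Y=\gl R$ and $K_n^i=[\Sigma^nB^{\otimes i},Y]$.

\begin{prop}\label{prop:exact}
For $n\ge1$, the complex $0\to K^0_n\to K^1_n\to\cdots$ is exact.
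\end{prop}

\begin{proof}
Put $D^i=\pi_n(\Sph_p^{BC_p^i})$, a finite $p$-group. Apply Proposition \ref{prop:formula} to each face map. We obtain $K_n^\bullet=D^\bullet\otimes\pi_0R$, with differential $d=d'\otimes1+d''\otimes\varphi$. The operators $d'$ and $d''$ are independent of $R$, and $(D,d')$ is the complex $[\Sigma^nX_\bullet,\Sph_p]$.

To check \eqref{eq:rel}, take $R=\Sph[t^{\pm1}]^\wedge_p$, where $\varphi(t)=t^p$ by Lemma \ref{lem:kernel}. Then
\[
0=d^2(c\otimes t)=d'd'c\otimes t+(d'd''+d''d')c\otimes t^p+d''d''c\otimes t^{p^2},
\]
so each coefficient vanishes. For general $R$, Proposition \ref{prop:null} supplies the two remaining hypotheses of Lemma \ref{lem:contract}.
\end{proof}

Let $G\subseteq\pi_0Y$ be the group of units with $\varphi(x)=x^p$.

\begin{prop}\label{prop:T}
Restriction to $T_0$ induces an equivalence $\Map(T,Y)\simeq G$.
\end{prop}

\begin{proof}
Let $n\ge0$ and $i\ge1$, and let $f\colon\Sigma^nT_{i+1}\to Y$ be null on $\Sigma^nT_{i-1}$. We claim that it is null on $\Sigma^nT_i$. Its restriction there has the form $gq_i$ with $g\in K^i_{n+i}$, and $g$ is a cocycle because the restriction extends over $\Sigma^nT_{i+1}$. By Proposition \ref{prop:exact}, $g$ is a coboundary. It therefore factors through a suspension of $a_i$, and so $gq_i=0$.

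If $n\ge1$, any map $\Sigma^nT_1\to Y$ is null on $\Sigma^nT_0$, because $K_n^0\to K_n^1$ is injective. By the claim and induction, all maps in the tower $[\Sigma^nT_i,Y]$ are then zero. The Milnor sequence gives $[\Sigma^nT,Y]=0$ for $n\ge1$, and $[T,Y]=\lim[T_i,Y]$. The claim for $n=0$ shows that this limit injects into $\pi_0Y$.

By Lemma \ref{lem:kernel}, $G$ consists of the classes that extend over $T_1$. It remains to extend them over $T$. Given $f\colon T_i\to Y$ with $i\ge1$, the obstruction $fa_{i+1}\in K_i^{i+1}$ is a cocycle. By Proposition \ref{prop:exact} it equals $gq_ia_{i+1}$ for some $g\in K^i_i$. Then $f-gq_i$ extends over $T_{i+1}$ and agrees with $f$ on $T_{i-1}$. Iterating gives an element of $\lim[T_i,Y]$.
\end{proof}

\begin{thm}\label{thm:pc}
For $R$ flat and $p$-complete, $\Gm(R)\to(\pi_0R)^\times$ is an equivalence onto $G$.
\end{thm}

\begin{proof}
The spectrum $T$ is connective with $\pi_0T=\Z$. So the map $\Z=\Z\otimes T_0\to\Z\otimes T$ has a retraction $\Z\otimes T\to\Z\otimes\Z\to\Z$. Consequently the restriction map
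\[
\Map(\Z\otimes T,Y)\to\Map(\Z,Y)=\Gm(R)
\]
has a section. By adjunction and Proposition \ref{prop:T}, its source is $\Hom(\Z,G)=G$. Thus $\Gm(R)$ is discrete and $G\to\Gm(R)$ is surjective. The composite $G\to\Gm(R)\to\pi_0Y$ is the inclusion, which finishes the proof.
\end{proof}

For any $R\in\CAlg$, the space $\Gm(R)$ underlies a connective $\Z$-module, and
\begin{equation}\label{eq:adj}
\Map_{\CAlg}(\Sph[A],R)\simeq\Map_{\mathrm{Sp}}(A,\gl R)\simeq\Map_{\Z}(A,\Gm(R)).
\end{equation}

\begin{cor}\label{cor:witt}
Let $\kappa$ be a perfect $\F_p$-algebra, $A$ any abelian group, and $R\in\CAlg$ flat and $p$-complete. Then
\[
\Map_{\CAlg}(\Sph_{W(\kappa)}[A]^\wedge_p,R)\xrightarrow{\ \sim\ }\Hom_{\delta_p}(W(\kappa)[A]^\wedge_p,\pi_0R).
\]
\end{cor}

\begin{proof}
Both sides split as a product of a factor for $W(\kappa)$ and a factor for $A$. By \cite[Example 5.2.7]{Lur}, $\Map(\Sph_{W(\kappa)},R)$ is the set of ring maps $W(\kappa)\to\pi_0R$. These all commute with Frobenius, since they lift. The factors for $A$ agree by Theorem \ref{thm:pc} and \eqref{eq:adj}.
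\end{proof}

\subsection{The integral case}\label{sub:int}

\begin{lem}\label{lem:fracture}
Let $R\in\CAlg$ be flat, and let $F$ be $\Gm$ or $\A^1$. For $x\in F(\pi_0R)$, the fiber of $F(R)\to F(\pi_0R)$ over $x$ is the product over all $p$ of the fibers of $F(R^\wedge_p)\to F(\pi_0R^\wedge_p)$ over $x$.
\end{lem}

\begin{proof}
The ring $R$ is the pullback of $\prod_pR^\wedge_p$ and $R\otimes\Q$ over $(\prod_pR^\wedge_p)\otimes\Q$. The last two rings are discrete, because $\pi_n\Sph$ is finite for $n\ge1$. Hence $\pi_0R$ is the corresponding pullback of the rings $\pi_0$, and $R\simeq\pi_0R\times_{\prod\pi_0R^\wedge_p}\prod R^\wedge_p$. Now use that $F$ preserves limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:fracture} and Theorem \ref{thm:pc}, the fiber of $\Gm(R)\to(\pi_0R)^\times$ over $x$ is contractible if $x$ has rank $1$, and is empty otherwise. By \eqref{eq:adj}, $\Map(\Sph[A],R)$ is then the set of homomorphisms from $A$ to the rank $1$ units. These are the $\widehat\delta$-maps $\Z[A]\to\pi_0R$.
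\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The ring $\Sph[A']$ is flat and each $[a]$ is a strict unit, so $\varphi_p[a]=[pa]$. By Lemma \ref{lem:rank1}, the group of rank $1$ units of $\Z[A']$ is $A'$. Apply Theorem \ref{thm:B}.
\end{proof}

\section{Maps between spherical polynomial rings}\label{sec:mon}

We now prove Theorem \ref{thm:C}. The first page of our spectral sequence will again have a differential built from operators $d'$ and $d''$. This time $d'$ is multiplied by a power of the base point, which is not invertible, and the complex is no longer exact. We fix $p$ until \S\ref{sub:end}, and write $L(k)=L_p(k)$, with $L(k)=0$ for $k<0$.

\subsection{Symmetric powers}

We recall three results.

\begin{enumerate}
\item[(S1)] \cite{Nak,MP}. The spectrum $\SP^w/\SP^{w-1}$ is $p$-locally trivial unless $w$ is a power of $p$. The spectrum $L(k)$ is $(2p^k-3-k)$-connected. The Steinberg summand of $(\Sigma^\infty_+BC_p^k)_{(p)}$ is $L(k)\oplus L(k-1)$.

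\item[(S2)] The Whitehead conjecture \cite{Kuhn,KP}. Put $\mathcal E_0=\Z_{(p)}$ and $\mathcal E_k=\Sigma^{-k}(\Z/\SP^{p^{k-1}})_{(p)}$. In the fiber sequence $\mathcal E_{k+1}\to L(k)\to\mathcal E_k$, the second map has a section after applying $\Omega^\infty$.

\item[(S3)] \cite{AL}. Define $\E_\infty$-monoids $N_w$ over $\N$ inductively, starting from $N_0=*$. If $F_w$ is the weight $w$ part of $N_{w-1}$, let $N_w$ be the pushout of $N_{w-1}\leftarrow\mathrm{Free}(F_w)\to\mathrm{Free}(*)$. Then $N_w\to\N$ is an equivalence in weights $\le w$, and the group completions of the $N_w$ form the filtration $\SP^w$ of $\Z$. In particular, $\SP^w/\SP^{w-1}$ is the cofiber of $\Sigma^\infty_+F_w\to\Sph$.
\end{enumerate}

By (S2), for $n\ge1$ we have
\begin{equation}\label{eq:wh}
\pi_nL(k)\cong\pi_{n+k}(\SP^{p^k})_{(p)}\oplus\pi_{n+k-1}(\SP^{p^{k-1}})_{(p)},
\end{equation}
where the second term is absent for $k=0$. Also by (S2), the augmented complex $L(\bullet)\to\Z_{(p)}$ becomes exact after applying $[X,-]$, for any retract $X$ of a $p$-localized suspension spectrum. By (S1) we may take $X=B\otimes L(k)$. The chain map $\beta\otimes1\colon B\otimes L(\bullet)\to L(\bullet)$ is zero after composing with the augmentation, so the usual induction makes it null-homotopic. Hence \emph{Proposition \ref{prop:null} applies to $L(\bullet)$.}

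For $n\ge1$, put $D^k_n=[\Sigma^nL(k),\Sph_p]$. This is a finite $p$-group.

\begin{lem}\label{lem:dual}
We have $D_n^k\cong\pi_nL(k)\oplus\pi_nL(k-1)$. In particular, $D^k_n=0$ if $k\ge3$ and $n\le k$. For each $m$, only finitely many pairs $(p,k)$ have $D^k_n\ne0$ for some $n\le m+k$.
\end{lem}

\begin{proof}
Let $V=C_p^k$, and let $\St_k$ be the Steinberg module of $\GL_k(\F_p)$ over $\Z_p$. It is projective and self-dual, so (S1) gives
\[
D^k_n\oplus D_n^{k-1}\cong\Hom_{\GL_k}(\St_k,\pi_n\Sph_p^{BV}).
\]
By Theorem \ref{thm:segal}(2), $\pi_n\Sph_p^{BV}$ is the sum over $0\le l\le k$ of the modules parabolically induced from the $\GL_l\times\GL_{k-l}$-modules $\Z_p\otimes\pi_n(\Sigma^\infty_+BC_p^{k-l})$. The coinvariants of $\St_k$ under the unipotent radical are $\St_l\otimes\St_{k-l}$. The $\GL_l$-coinvariants of $\St_l$ are $\Z_p$ for $l\le1$ and zero otherwise. So only $l=0,1$ contribute, and
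\[
D^k_n\oplus D^{k-1}_n\cong\pi_n\bigl(L(k)\oplus L(k-1)\bigr)\oplus\pi_n\bigl(L(k-1)\oplus L(k-2)\bigr).
\]
The formula follows by induction on $k$, since finite abelian groups can be cancelled from direct sums. The other claims follow from the connectivity in (S1).
\end{proof}

\subsection{A spectral sequence for strict elements}

Let $S$ be an $\N$-graded commutative ring spectrum whose pieces $S_w$ are flat and $p$-complete. Let $\A_k(S)$ be the space of monoid maps over $\N$ from $N_{p^k}$ to the multiplicative monoid $\coprod_w\Omega^\infty S_w$, and put $\A^1(S)=\lim_k\A_k(S)$. For an ungraded ring $R$, write $\A_k(R)=\A_k(R[u])$ with $u$ of weight $1$. This is the space of monoid maps $N_{p^k}\to\Omega^\infty R$, so the limit is the space $\A^1(R)$ defined earlier.

We have $\A_0(S)=\Omega^\infty S_1$. By (S3), extending a map from $N_{w-1}$ to $N_w$ means lifting a point along $\Omega^\infty S_w\to\Omega^\infty S_w^{F_w}$. By (S1), this map is an equivalence unless $w$ is a power of $p$. We obtain natural fiber sequences
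\begin{equation}\label{eq:tower}
\A_k(S)\to\A_{k-1}(S)\to\Map(\Sigma^{k-1}L(k),S_{p^k})\qquad(k\ge1).
\end{equation}
For a base point $x\in\A^1(S)$, this tower has a homotopy spectral sequence
\[
E_1^{k,n}=[\Sigma^nL(k),S_{p^k}]\ \Longrightarrow\ \pi_{n-k}(\A^1(S),x).
\]
For $n\geq1$, Lemma \ref{lem:kunneth} gives $E_1^{k,n}=D^k_n\otimes\pi_0S_{p^k}$. By Lemma \ref{lem:dual}, each homotopy group of the tower is eventually constant, so the filtration is finite. For $n>k$, the differential $d_1\colon E_1^{k,n}\to E_1^{k+1,n}$ is a homomorphism. If $n\ge3$, every nonzero $E_1^{k,n}$ lies in this range, so $E_1^{\bullet,n}$ is a complex of abelian groups.

Suppose that $S=R[u]$, with base point $1\in\A^1(R)$. By (S3), the relevant components of the tower are those of $\Map(\SP^{p^k},\gl R)$. So for $n\ge3$,
\begin{equation}\label{eq:at1}
E_1^{\bullet,n}\cong[\Sigma^nL(\bullet),\gl R]\quad\text{as complexes, naturally in }R.
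\end{equation}

Let $q$ be a power of $p$ and $\Lambda=W(\F_q)$. The Teichm\"uller units of $\Lambda$ are strict units of $\Sph_\Lambda$ by Theorem \ref{thm:pc}.

\begin{prop}\label{prop:d1}
For $n>k$ there are homomorphisms $d',d''\colon D^k_n\to D^{k+1}_n$ with the following property. Let $\Gamma$ be a graded commutative monoid, let $S$ be the weightwise $p$-completion of $\Sph_\Lambda[\Gamma]$, and let the base point $x$ be $0$ or an element of $\Gamma_1$. Then for $y\in\Gamma_{p^k}$ and $\lambda\in\Lambda$,
\[
d_1(c\otimes\lambda y)=d'c\otimes\lambda\,x^{(p-1)p^k}y+d''c\otimes\varphi(\lambda)\,y^p .
\]
For $n\ge3$, the operators satisfy \eqref{eq:rel}.
\end{prop}

\begin{proof}
Consider the graded ring $\Sph_p[x,y]$, with $x$ of weight $1$ and $y$ of weight $p^k$. For weight reasons,
\[
d_1(c\otimes y)=\sum_{i=0}^pd^{(i)}c\otimes x^{(p-i)p^k}y^i .
\]
For $\zeta\in\mu_{p-1}\cup\{0\}$, there is a graded endomorphism $y\mapsto\zeta y$ fixing $x$. Since $d_1$ is natural and additive, $\zeta d^{(i)}=\zeta^id^{(i)}$. Hence $d^{(i)}=0$ unless $i\in\{1,p\}$. Put $d'=d^{(1)}$ and $d''=d^{(p)}$.

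For a Teichm\"uller unit $\lambda$, the general formula follows by naturality along the map $\Sph_p[x,y]\to S$ with $y\mapsto\lambda y$. These units span $\Lambda$. Finally, \eqref{eq:rel} follows by comparing the coefficients of $y$, $y^p$ and $y^{p^2}$ in $d_1d_1(c\otimes y)=0$.
\end{proof}

\subsection{The structure of the first page}

\begin{lem}\label{lem:frob}
Let $R\in\CAlg$ be flat and $p$-complete. The maps $\A_{k+1}(R)\to\A_k(R)$ given by $f\mapsto\Phi P\circ f|_{N_{p^k}}$ and by $f\mapsto(f|_{N_{p^k}})^p$ are homotopic.
\end{lem}

\begin{proof}
Put $w=p^k$. The operation $P$ and the map $a\mapsto\triv(a^p)$ give two monoid maps $N_w\to N_{pw}^{BC_p}$, and both multiply weights by $p$. The source is built from cells of weight $\le w$, and the target is contractible in weights $\le pw$. So the two maps are homotopic. Compose with $f^{BC_p}$ and then with $\Phi$.
\end{proof}

\begin{prop}\label{prop:free}
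For $n\ge3$ there are subgroups $I^k\subseteq D^k_n$, on which $d'd''$ is injective, such that
\[
D^k_n=I^k\oplus d'I^{k-1}\oplus d''I^{k-1}\oplus d'd''I^{k-2}.
\]
Moreover, $I^k\cong\pi_{n+k}(\SP^{p^k})_{(p)}$.
\end{prop}

\begin{proof}
Write $D=D_n^\bullet$. We first show that three complexes are contractible.

\emph{(a) The complex $(D,d')$.} Let $R=\Sph_p[y]/y^2$ be the trivial square-zero extension, so that $\gl R\simeq\gl\Sph_p\oplus\Sph_p$. At the base point $1$, the summand $D\otimes y$ of $E_1^{\bullet,n}$ has differential $d'$, by Proposition \ref{prop:d1} and naturality. By \eqref{eq:at1} it is isomorphic to $[\Sigma^nL(\bullet),\Sph_p]$. This is contractible by Proposition \ref{prop:null}(1).

\emph{(b) The complex $(D[z],d'+zd'')$,} where $z$ is a polynomial variable. Take $R=\Sph[y]^\wedge_p$ with base point $1$. By (a), \eqref{eq:at1}, Proposition \ref{prop:null}(2) and Lemma \ref{lem:contract}, the complex $E_1^{\bullet,n}$ is contractible. The complex $D[z]$ is its direct summand spanned by the monomials $y^{p^a}$, $a\geq0$.

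\emph{(c) The complex $(D,d'')$.} This is $E_1^{\bullet,n}$ for $R=\Sph_p$ with base point $0$. Write $\A_k=\A_k(\Sph_p)$ and $\A_{-1}=*$.

Multiplication by $0$ on the monoid $\A_k$ is constant. Indeed, it factors through the space $\A_k(S)$ for $S=\Sph_p$ concentrated in weight $0$, which is contractible. It follows that multiplication $\A_k^p\to\A_k$ is null after taking loops at $0$, because a loop map out of a product is the product of its restrictions to the factors. So the $p$-th power map is null after looping. On the other hand, $\Phi P$ is an equivalence of $\Omega^\infty\Sph_p$. By Lemma \ref{lem:frob}, the map $\Omega\A_{k+1}\to\Omega\A_k$ is therefore null.

For $m\ge1$, the long exact sequences now break up into short exact sequences
\[
0\to\pi_{m+1}\A_{k-1}\to D^k_{m+k}\to\pi_m\A_k\to0,
\]
which split if $m\ge2$. If $m=1$ and $m+k\ge3$, then $\pi_1\A_k$ injects into $D^{k+1}_{k+1}=0$. The complex $(D,d'')$ is spliced from these sequences with $m+k=n$, so it is contractible.

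Now let $Z=\ker d'$. We claim that $(Z,d'')$ is split exact. Reduce modulo any power $p^e$. The three complexes above remain exact, and $Z/p^e$ is the kernel of $d'$ on $D/p^e$. Suppose that $c\in D/p^e$ is killed by $d'$ and $d''$. By (b),
\[
c=(d'+zd'')(b_0+b_1z+\dots+b_lz^l)
\]
for some $b_i$. Then $d''b_l=0$, so $b_l=d''v$ by (c). If $l\ge1$, we can lower $l$ by subtracting $(d'+zd'')(vz^{l-1})$. So we may assume $l=0$, and then $c=d'd''v=-d''(d'v)$. Thus $(Z,d'')$ is exact modulo every $p^e$. Its groups of cycles are therefore pure subgroups of finite groups, hence direct summands. This proves the claim.

Write $Z=H\oplus d''H$ with $d''$ injective on $H$. By (a), choose $I\subseteq D$ which $d'$ maps isomorphically onto $H$. Then $d'$ maps $I\oplus d''I$ isomorphically onto $Z$, so $D=I\oplus d''I\oplus Z$. This is the required decomposition. The last assertion follows by induction on $k$ and cancellation, using Lemma \ref{lem:dual} and \eqref{eq:wh}.
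\end{proof}

Take $R=\Sph[M]^\wedge_p$ with $M=\N^j$, and let the base point $x$ be $0$ or a monomial $[\mu]$. Put $J=\ker d''$ in the first case and $J=\ker d'\cap\ker d''$ in the second.

\begin{cor}\label{cor:E2}
We have $E_2^{0,n}=0$ for all $n\geq1$. For $n\ge3$:
\begin{enumerate}
\item if $x=0$, then $E_2^{k+1,n}=J^{k+1}_n\otimes\Z[M\setminus pM]$ and $J_n^{k+1}\cong\pi_nL(k)$;
\item if $x=[\mu]$, then $E_2^{1,n}=0$, $E_2^{k+2,n}=J^{k+2}_n\otimes\Z[M_{p,k,\mu}]$ and $J^{k+2}_n\cong\pi_{n+k}(\SP^{p^k})_{(p)}$.
\end{enumerate}
\end{cor}

\begin{proof}
A cycle $a\in E_1^{0,n}=\pi_nR$ lifts to $\pi_n\A_1(R)$, so $\varphi(a)=px^{p-1}a$ by Lemma \ref{lem:frob}. If there were a nonzero cycle, there would be one with $pa=0$, and so with $\varphi(a)=0$. This is impossible, since multiplication by $p$ is injective on $M$.

In case (1) we have $d_1=d''\otimes\varphi$, and the claim follows from Proposition \ref{prop:free} and \eqref{eq:wh}.

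In case (2), put $e_k=(p-1)p^k$. By Propositions \ref{prop:d1} and \ref{prop:free}, $E_1^{\bullet,n}$ is the sum over $k$ of the tensor products of $I^k$ with the complexes
\[
\Z[M]\xrightarrow{(x^{e_k},\ \varphi)}\Z[M]^2\xrightarrow{(-\varphi,\ x^{pe_k})}\Z[M],
\]
placed in degrees $k,k+1,k+2$. Since $pM\cap(pe_k\mu+M)=pe_k\mu+pM$, this complex has cohomology only at the right end. There the cohomology is free on $M_{p,k,\mu}$.
\end{proof}

\subsection{Assembling the pieces}\label{sub:end}

The next lemma will exclude both higher differentials and extensions. Let $y$ have weight $p^k$. In the first case, let $k\ge1$ and $U=\Sph_p[y]$, with base point $0$. In the second case, let $k\ge2$ and $U=\Sph_p[x,y]$, with base point a variable $x$ of weight $1$.

\begin{lem}\label{lem:lift}
For $m\ge2$ there is a homomorphism $s\colon J^k_{m+k}\to\pi_m\A^1(U)$ such that $s(c)$ has filtration at least $k$ and is represented there by $c\otimes y$.
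\end{lem}

\begin{proof}
In the first case, $E_1$ is the complex $(D^{\ge k},d'')$. In positive total degree, $E_2$ is therefore $J^k$, concentrated in filtration $k$. So $\pi_m\A^1(U)\cong J^k_{m+k}$.

In the second case, choose $K\geq k$ such that $D^l_n=0$ whenever $l>K$ and $n-l\le m+1$. Choose $q=p^f$ with $f$ prime to $p$ and $q-1>p^K$. Put $\Lambda=W(\F_q)$ and $U'=\Sph_\Lambda[x,y]$. The group $\F_q^\times\rtimes\Gal(\F_q/\F_p)$ acts on $U'$ and fixes the base point, with $\zeta\in\F_q^\times$ acting by $y\mapsto[\zeta]y$. Its order is prime to $p$. The five lemma, applied up the tower \eqref{eq:tower}, gives $\pi_m\A^1(U)\cong(\pi_m\A^1(U'))^{\Gal}$.

Let $e\in\Z_p[\F_q^\times]$ be the idempotent of the Galois orbit of the Teichm\"uller character. It commutes with $\Gal$. On $\Lambda x^ly^i$ it is the identity if $i$ is congruent to a power of $p$ modulo $q-1$, and zero otherwise. In total degrees $\le m+1$, only exponents $i\le p^K$ occur in $E_1$, so the condition says that $i$ is a power of $p$.

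In this range, $eE_1$ is thus the total complex of a first quadrant double complex. Its $(a,b)$-entry is
\[
D^{k+a+b}\otimes\Lambda\,x^{p^{k+a+b}-p^{k+a}}y^{p^a}.
\]
The differential $d''\otimes\varphi$ raises $a$, and $d'\otimes1$ raises $b$. By Proposition \ref{prop:free}, and because $\varphi$ is bijective on $\Lambda$, the cohomology is $J^k\otimes\Lambda y$, concentrated in filtration $k$. Hence $e\pi_m\A^1(U')\cong J^k_{m+k}\otimes\Lambda y$. Take Galois invariants, and let $s$ be the inverse isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The generator $t$ of $\Z[\N]\subset\Z[\Z]$ has rank $1$. By naturality, so does the image of any strict element. Lemma \ref{lem:rank1} then identifies the image of $\A^1(\Sph[M])\to\Z[M]$.

By Lemma \ref{lem:fracture}, we may compute the homotopy groups one prime at a time, with $R=\Sph[M]^\wedge_p$. Only finitely many primes contribute in each degree, by Lemma \ref{lem:dual}. Corollary \ref{cor:E2} describes $E_2$ in all total degrees $m\ge2$, as a sum of groups $J^k_{m+k}\otimes[\nu]$ for certain $\nu\in M$. For each summand, push the map $s$ of Lemma \ref{lem:lift} forward along the pointed map $U\to R[u]$ with $y\mapsto[\nu]u^{p^k}$. This shows that every class of $E_2$ in total degree $\ge2$ is a permanent cycle, so $E_2=E_\infty$ in these degrees. It also gives a homomorphism
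\[
\bigoplus_kE_2^{k,m+k}\to\pi_m(\A^1(R),x),
\]
which is an isomorphism on the associated graded of a finite filtration. It is therefore an isomorphism, and the two formulas follow.

For the last assertion, take $p=2$, $R=\Sph[t]^\wedge_2$ and $x=t$. By Lemma \ref{lem:dual},
\[
D^2_2\cong\pi_2L(1)=\pi_2\Sigma^\infty\mathbb{RP}^\infty=\Z/2.
\]
Let $c$ be the generator. Consider the exact sequence of pointed sets
\[
\pi_1\A_1(R)\to E_1^{2,2}\to\pi_0\A_2(R).
\]
Since $E_2^{0,1}=0$, the map $E_1^{1,2}\to\pi_1\A_1(R)$ is surjective. So the first map above has image $d_1(E_1^{1,2})$. By Proposition \ref{prop:d1}, this lies in $D^2_2\otimes(t^2\Z[t]+\Z[t^2])$, which does not contain $c\otimes t$. Hence $c\otimes t$ defines a point of $\A_2(R)$ which lies over $t\in\pi_0R$ but is not in the base component.

By \eqref{eq:tower}, the obstructions to lifting this point to $\A^1(R)$ lie in the groups $D^k_{k-1}\otimes\pi_0R$ with $k\ge3$. These vanish by Lemma \ref{lem:dual}. By Lemma \ref{lem:fracture}, the fiber of $\A^1(\Sph[t])\to\Z[t]$ over $t$ is therefore disconnected. Any point of this fiber is an endomorphism of $\Sph[t]$ inducing the identity on $\pi_*\Sph[t]=\pi_*\Sph\otimes\Z[t]$. A point outside the base component is the required automorphism.
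\end{proof}

\end{document}
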